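\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\act}[1]{{}^{#1}}
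\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\tr}{tr}

\title[A question of Kawanaka]{Lusztig varieties of a regular unipotent element and a question of Kawanaka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawanaka showed that the Lusztig variety attached to a Weyl group element $w$ and a regular unipotent element has $q^{\ell(w)}$ rational points, and he asked in 1975 whether it is an affine space. We settle this for every $w$ and every reductive group in good characteristic. The variety is always piecewise isomorphic to $\A^{\ell(w)}$, but it is isomorphic to $\A^{\ell(w)}$ only when $w$ is a product of distinct simple reflections. We also find the lowest weight in its cohomology and show that its total Betti number exceeds $\ell(w)-|\supp(w)|$.
\end{abstract}

\maketitle
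\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $\kk$ whose characteristic is zero or good for $G$. Write $W$ for its Weyl group and $\B$ for its flag variety. Given $w\in W$ and a regular unipotent element $\uu\in G$, we study the variety $\Y_{w,\uu}$ of Borel subgroups which are in relative position $w$ with their conjugate by $\uu$. This is the analogue of the Deligne--Lusztig variety $X(w)$ \cite{dl} in which conjugation by $\uu$ takes the place of Frobenius.

Kawanaka \cite[(7.1)]{kawanaka} proved that $\Y_{w,\uu}$ has exactly $q^{\ell(w)}$ points over $\F_q$, and asked whether it is isomorphic to $\A^{\ell(w)}$ \cite[p.~550]{kawanaka}. Kim \cite{kim} proved that it is irreducible, computed the class of its closure, and gave two counterexamples: one in $GL_3$ with nontrivial Picard group, and one in $GL_4$ which is neither normal nor quasi-affine. Later work concerns the dimension and components for arbitrary regular elements \cite{hela}, and the regular semisimple case \cite{an,bhl}. To our knowledge it has not been decided for which $w$ the answer is positive, nor what geometric statement accounts for the point count in the other cases.

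We answer both questions. First, $\Y_{w,\uu}$ can always be cut into finitely many locally closed pieces which reassemble to $\A^{\ell(w)}$ (Theorem \ref{thm:piecewise}). This says more than the corresponding equality in the Grothendieck ring of varieties, since equal classes do not imply piecewise isomorphism in general \cite{borisov}. Second, $\Y_{w,\uu}$ is isomorphic to an affine space if and only if $w$ is a product of distinct simple reflections (Theorem \ref{thm:class}). In particular the answer is negative for every elliptic element of minimal length in its class other than a Coxeter element, contrary to an assertion in the arXiv version of \cite{kim}.

The obstruction is cohomological, and it grows with $w$. If $r$ simple reflections occur in $w$, then the lowest weight in $H_c^*(\Y_{w,\uu})$ is exactly $2r$, and the total Betti number is at least $\ell(w)-r+1$ (Theorem \ref{thm:coh}). These results extend to arbitrary words in the simple reflections. We do not determine all the Betti numbers, and we prove nothing in bad characteristic.

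The proofs start from an affine paving of a Bott--Samelson compactification. Its cells are indexed by closed galleries, as in Deodhar's decomposition \cite{deodhar} and in the paving of Abreu and Nigro \cite{an} for regular semisimple elements. We solve the equations of a cell one height at a time, a method used for Hessenberg varieties by Tymoczko \cite{tymoczko} and Precup \cite{precup}. The cohomology classes come from an explicit skew form on the set of boundary divisors. It is modelled on the logarithmic $2$-forms which govern the cohomology of character varieties \cite{mellit} and cluster varieties \cite{lamspeyer}. We construct it from Chern classes alone, so that it is available on singular varieties.

\section{Notations and definitions}
Fix a Borel subgroup $B=TU$ of $G$, with positive roots $\Phi^+$, simple roots $\Delta$ and simple reflections $S\subset W$. We write $\act{g}x=gxg^{-1}$. The relative position $\sim_w$ on $\B$ is normalized by $\act{g}B\sim_w\act{g\dot w}B$. For $v\in W$ put
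$$N(v)=\{\delta\in\Phi^+\mid v^{-1}\delta<0\},\qquad U_v=U\cap\act{\dot v}U .$$
The group $U_v$ is the product, in any order, of the root subgroups $U_\delta$ with $\delta\in\Phi^+\setminus N(v)$. The Schubert cell $C_v=\{B'\in\B\mid B\sim_vB'\}$ is isomorphic to $U/U_v$.

We use a split form of $G$ over the prime field $\kk_0$ of $\kk$, with parametrizations $x_\delta:\A^1\to U_\delta$ and root vectors $e_\delta$ defined over $\kk_0$. Let $U_{\ge h}$ be the subgroup generated by the $U_\delta$ with $\hgt\delta\ge h$, and let $\fu_h$ be the span of the $e_\delta$ with $\hgt\delta=h$. Then $U_{\ge h}/U_{\ge h+1}\simeq\fu_h$, and the commutator induces the Lie bracket. As all regular unipotent elements are conjugate, we may take
$$\uu=\prod_{\alpha\in\Delta}x_\alpha(1)$$
in some order. Put $e=\sum_{\alpha\in\Delta}e_\alpha$. The assumption on the characteristic enters through the following result.

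\begin{lemma}[{\cite[\S2]{springer}}]\label{springer}
For $h\ge1$ the map $\fu_h\to\fu_{h+1}$, $\xi\mapsto[e,\xi]$, is surjective.
\end{lemma}

Let $\us=(s_1,\dots,s_n)$ be a word in $S$, and let $\alpha_i$ be the simple root of $s_i$. The set of its letters is denoted $\supp(\us)$. If $\us$ is a reduced word for $w$, this set is also denoted $\supp(w)$. Define
$$\cO_\us=\{(B_0,\dots,B_n)\in\B^{n+1}\mid B_{i-1}=B_i\text{ or }B_{i-1}\sim_{s_i}B_i\text{ for all }i\}.$$
This is an iterated $\PP^1$-bundle over $\B$. Its points are called \emph{galleries}.

\begin{defn}
Let $Z_\us\subset\cO_\us$ be the closed subvariety where $B_n=\act{\uu}B_0$. Let $\Y_\us\subset Z_\us$ be the open subvariety where $B_{i-1}\ne B_i$ for all $i$.
\end{defn}

If $\us$ is a reduced word for $w$, the projection to $B_0$ identifies $\Y_\us$ with
$$\Y_{w,\uu}=\{B'\in\B\mid B'\sim_w\act{\uu}B'\}.$$
Varieties carry their reduced structure unless we say otherwise.

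\begin{defn}
Two varieties are \emph{piecewise isomorphic} if they have finite partitions $\bigsqcup X_i$ and $\bigsqcup X_i'$ into locally closed subvarieties with $X_i\simeq X_i'$ for all $i$. A variety is \emph{linear} if it is isomorphic to the complement of finitely many affine hyperplanes in an affine space.
\end{defn}

We write $[X]$ for the class of $X$ in the Grothendieck ring of varieties over $\kk$, and $\LL=[\A^1]$. The subring $\Z[\LL]$ is a polynomial ring, as one sees by spreading out and counting points. Cohomology has coefficients in $\Q_l$, for a prime $l$ invertible in $\kk$.

\section{An affine paving of $Z_\us$}
\subsection{Walks}
A \emph{walk} is a sequence $\gamma=(v_0,\dots,v_n)$ in $W$ with $v_i\in\{v_{i-1},v_{i-1}s_i\}$. It is \emph{closed} if $v_n=v_0$. The \emph{wall} $\delta_i$ of the step $i$ is the positive root among $\pm v_i\alpha_i$. The step $i$ is called
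\begin{itemize}
\item an \emph{ascent} if $v_i>v_{i-1}$, and a \emph{descent} if $v_i<v_{i-1}$;
\item a \emph{fold} if $v_i=v_{i-1}$ and $v_is_i<v_i$;
\item a \emph{pause} if $v_i=v_{i-1}$ and $v_is_i>v_i$.
\end{itemize}
An ascent adds $\delta_i$ to $N(v_{i-1})$, and a descent removes it. If $i$ is an ascent or a fold, then $\delta_i=-v_i\alpha_i\in N(v_i)$. Let $F$ be the set of folds, $M$ the set of ascents and folds, and $\asc(\gamma)$ the number of ascents. Put
$$N_\gamma=\bigcup_iN(v_i),\qquad P_\gamma=\bigcap_iN(v_i),\qquad\Delta_\gamma=P_\gamma\cap\Delta .$$
No element of $P_\gamma$ is the wall of an ascent.

\begin{defn}
A closed walk is \emph{admissible} if every root in $\Delta_\gamma$ is the wall of some fold. For a closed walk $\gamma$ we set
$$A_\gamma=\Bigl\{(a_j)\in\A^F\Bigm|\sum_{j\in F,\ \delta_j=\alpha}a_j=1\text{ for all }\alpha\in\Delta_\gamma\Bigr\},$$
and we let $A^\circ_\gamma\subset A_\gamma$ be the open subset where all the $a_j$ are nonzero.
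\end{defn}

Thus $A_\gamma$ is an affine space of dimension $|F|-|\Delta_\gamma|$ if $\gamma$ is admissible, and it is empty otherwise. Two properties of admissible walks will be needed.

\begin{lemma}\label{walk:root}
Let $\gamma$ be admissible. If $\delta\in\Phi^+\setminus N_\gamma$ and $\alpha\in\Delta$, then $\delta+\alpha\notin P_\gamma$.
\end{lemma}
\begin{proof}
Suppose $\delta+\alpha\in P_\gamma$. For each $i$ we have $v_i^{-1}\delta>0$ and $v_i^{-1}(\delta+\alpha)<0$, hence $v_i^{-1}\alpha<0$. So $\alpha\in\Delta_\gamma$, and $\alpha=-v_j\alpha_j$ for some fold $j$. Then $v_j^{-1}(\delta+\alpha)=v_j^{-1}\delta-\alpha_j$ has nonnegative height, which is a contradiction.
\end{proof}

\begin{lemma}\label{walk:rank}
If $\gamma$ is admissible and has no pause, then $\asc(\gamma)+|\Delta_\gamma|\ge|\supp(\us)|$.
\end{lemma}
\begin{proof}
Let $I$ be the set of letters $s_i$ for which $i$ is an ascent or a descent. The ordered product of these $s_i$ is $1$, so each element of $I$ occurs at least twice among them. Ascents and descents are equal in number, so $\asc(\gamma)\ge|I|$.

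For each $\alpha\in\Delta_\gamma$ choose a fold $j(\alpha)$ with wall $\alpha$. It is enough to show that every $s\in\supp(\us)\setminus I$ is one of the $s_{j(\alpha)}$. Let $\omega$ be the fundamental coweight of $s$. Then $\lambda=v_i\omega$ is independent of $i$. For a fold $j$, the number $\langle\delta_j,\lambda\rangle=-\langle\alpha_j,\omega\rangle$ is $-1$ if $s_j=s$ and $0$ otherwise. Since some fold has $s_j=s$, there is a simple root $\alpha$ with $\langle\alpha,\lambda\rangle<0$. Then $v_i^{-1}\alpha<0$ for all $i$, so $\alpha\in\Delta_\gamma$. Taking $j=j(\alpha)$ above gives $s_{j(\alpha)}=s$.
\end{proof}

\subsection{Coordinates on galleries}
For a walk $\gamma$, let $\cO^\gamma$ be the variety of galleries with $B_i\in C_{v_i}$ for all $i$. These varieties partition $\cO_\us$.

Suppose $\{v^-<v^+\}=\{v_{i-1},v_{i-1}s_i\}$ and $g\in U$. The Borel subgroups which are equal to $\act{g\dot v_{i-1}}B$, or in relative position $s_i$ with it, form a projective line. This line consists of the point $\act{g\dot v^-}B\in C_{v^-}$ and the distinct points $\act{gx_{\delta_i}(a)\dot v^+}B\in C_{v^+}$ for $a\in\kk$. Hence each pair $x\in U$, $(a_j)\in\A^M$ defines a point of $\cO^\gamma$ by
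\begin{equation}\label{gallery}
B_i=\act{xy_i\dot v_i}B,\qquad y_i=\prod_{j\in M,\ j\le i}x_{\delta_j}(a_j),
\end{equation}
with the factors in increasing order of $j$. Letting $x$ range over $\prod_{\delta\in N(v_0)}U_\delta$ gives an isomorphism $\A^{\ell(v_0)+|M|}\simeq\cO^\gamma$. Moreover $B_{i-1}=B_i$ if and only if $i$ is a pause, or $i$ is a fold with $a_i=0$.

We need different coordinates, in which $x$ has more freedom. For $\delta\in N_\gamma\setminus N(v_0)$, the first index $i$ with $\delta\in N(v_i)$ is an ascent with wall $\delta$. Let $M'$ be the complement in $M$ of the set of these ascents. Fix a total order on $\Phi^+$ in which the height is nondecreasing. Define
$$\psi:\A^{N_\gamma}\times\A^{M'}\to\cO^\gamma$$
by \eqref{gallery}, with $x=\prod_{\delta\in N_\gamma}x_\delta(\xi_\delta)$ in this order and $a_j=0$ for $j\in M\setminus M'$.

\begin{lemma}\label{coord}
The morphism $\psi$ is an isomorphism.
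\end{lemma}
\begin{proof}
Both sides are affine spaces of dimension $\ell(v_0)+|M|$ on which $T$ acts linearly with weights in $\Phi^+$, and $\psi$ is $T$-equivariant. A regular dominant cocharacter therefore makes $\psi^*$ a graded map of positively graded polynomial rings. By the graded Nakayama lemma, it suffices to show that $d\psi$ is injective at the origin.

The $\delta$-weight space of the tangent space of $\prod_iC_{v_i}$ at $\psi(0)$ has a basis indexed by $K_\delta=\{i\mid\delta\in N(v_i)\}$. The derivative of $\psi$ in $\xi_\delta$ is the indicator vector of $K_\delta$. For $j\in M'$ with $\delta_j=\delta$, the derivative in $a_j$ is the indicator vector of $\{i\in K_\delta\mid i\ge j\}$. Such a $j$ lies in $K_\delta$ and is not its least element, by the definition of $M'$. So these vectors are linearly independent.
\end{proof}

\subsection{The cells}
Put $Z^\gamma=Z_\us\cap\cO^\gamma$ and $\Y^\gamma=\Y_\us\cap\cO^\gamma$. Since $\uu\in B$, both are empty unless $\gamma$ is closed.

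\begin{thm}\label{thm:paving}
Let $\gamma$ be a closed walk and put $d(\gamma)=\asc(\gamma)+|\Delta_\gamma|$. Then
$$Z^\gamma\simeq A_\gamma\times\A^{d(\gamma)}.$$
If $\gamma$ has no pause, then $\Y^\gamma\simeq A_\gamma^\circ\times\A^{d(\gamma)}$. Otherwise $\Y^\gamma$ is empty. These isomorphisms are defined over $\kk_0$.
\end{thm}
\begin{proof}
In the coordinates of Lemma \ref{coord}, the condition $B_n=\act{\uu}B_0$ says that
$$g:=y_n^{-1}x^{-1}\uu x\in U_{v_0}.$$
Write $g=\prod_{\delta\in\Phi^+}x_\delta(z_\delta)$ in the fixed order. Then $Z^\gamma$ is defined by the equations $z_\delta=0$ for $\delta\in N(v_0)$.

Give the variable $\xi_\delta$ the \emph{level} $\hgt\delta+1$, and the variable $a_j$ the level $\hgt\delta_j$. Passing to $U/U_{\ge2}$ gives
\begin{equation}\label{level1}
z_\alpha=1-\sum_{j\in M',\ \delta_j=\alpha}a_j\qquad(\alpha\in\Delta).
\end{equation}
Now let $h\ge2$, and write $x=x'x''$, where $x''$ collects the factors of height at least $h-1$. Put $u'=x'^{-1}\uu x'$. Then $x^{-1}\uu x=u'\cdot(u'^{-1}x''^{-1}u'x'')$. The commutator lies in $U_{\ge h}$, and its image in $\fu_h$ is $[e,\xi^{(h-1)}]$, where
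$$\xi^{(h-1)}=\sum_{\delta\in N_\gamma,\ \hgt\delta=h-1}\xi_\delta e_\delta .$$
The subgroup $U_{\ge h}/U_{\ge h+1}$ is central in $U/U_{\ge h+1}$. Hence, for $\hgt\delta=h$,
\begin{equation}\label{levelh}
z_\delta=[e,\xi^{(h-1)}]_\delta-\sum_{j\in M',\ \delta_j=\delta}a_j+(\text{a polynomial in the variables of level}<h).
\end{equation}
Here $[\ ,\ ]_\delta$ denotes the coefficient of $e_\delta$.

We divide the equations into three kinds.
\begin{enumerate}[(i)]
\item $\delta\in\Delta_\gamma$. By \eqref{level1} these are the equations of $A_\gamma$. So $Z^\gamma$ is empty unless $\gamma$ is admissible, which we assume from now on.
\item $\delta\in P_\gamma$ and $\hgt\delta=h\ge2$. Compose $[e,\cdot\,]:\fu_{h-1}\to\fu_h$ with the coordinate projection onto the span of the $e_\delta$ with $\delta\in P_\gamma$. The composite is surjective by Lemma \ref{springer}. It kills $e_{\delta'}$ for $\delta'\notin N_\gamma$ by Lemma \ref{walk:root}. So we can choose a set of variables $\xi_{\delta'}$ of level $h$ on whose span it is bijective. The only $a_j$ of level $h$ in these equations belong to folds.
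\item $\delta\in N(v_0)\setminus P_\gamma$. As $\gamma$ is closed, some ascent $j$ has wall $\delta$. It lies in $M'$ because $\delta\in N(v_0)$. Choose one such variable $a_j$. It occurs in $z_\delta$ with coefficient $-1$, and in no other equation of the same height.
\end{enumerate}
Proceed by increasing height. At each height, first solve the equations (ii) and then the equations (iii) for the chosen variables. This expresses the chosen variables as polynomials over $\kk_0$ in the remaining ones. No fold variable has been chosen, and the remaining variables are subject only to (i).

Thus $Z^\gamma$ is the product of $A_\gamma$ with an affine space, compatibly with the fold coordinates. Its dimension is $\dim\cO^\gamma-|N(v_0)|=\asc(\gamma)+|F|$, so the second factor has dimension $d(\gamma)$. The description of $\Y^\gamma$ follows from the criterion for $B_{i-1}=B_i$ given after \eqref{gallery}.
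\end{proof}

Order the walks by a linear extension of the product of the Bruhat orders. The initial unions of the $Z^\gamma$ are then closed, and we obtain the following.

\begin{cor}\label{paved}
The variety $Z_\us$ has a paving by affine spaces, defined over $\kk_0$, of dimension at most $n$.
\end{cor}

\section{The piecewise isomorphism type of $\Y_{w,\uu}$}
\subsection{The class in the Grothendieck ring}
The next statement is a motivic form of Kawanaka's formula, and we deduce it from the paving.

\begin{prop}\label{class}
We have $[\Y_\us]=\LL^n$ and $[Z_\us]=(1+\LL)^n$.
\end{prop}
\begin{proof}
Let $X_f=\{a_1+\dots+a_f=1,\ a_i\ne0\text{ for all }i\}$. Then $X_0$ is empty and $[X_f]+[X_{f-1}]=(\LL-1)^{f-1}$. Hence $\LL[X_f]=(\LL-1)^f-(-1)^f$.

Let $\gamma$ be a closed walk without pauses. For $J\subset\Delta$, let $f_J$ be the number of folds with wall in $J$. The variety $A_\gamma^\circ$ is the product of a torus and the $X_{f_{\{\alpha\}}}$ for $\alpha\in\Delta_\gamma$. So Theorem \ref{thm:paving} gives
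\begin{equation}\label{cellclass}
[\Y^\gamma]=\sum_{J\subset\Delta_\gamma}(-1)^{|J|}\,\LL^{\asc(\gamma)}(-1)^{f_J}(\LL-1)^{|F|-f_J}.
\end{equation}

Let $\mathcal H$ be the Iwahori--Hecke algebra of $W$ over $\Z[q]$, with $T_s^2=(q-1)T_s+q$. Let $M_J$ be the right module induced from the sign character of the parabolic subalgebra of type $J$. It has the basis $m_v=1\otimes T_{w_Jv}$, where $w_J$ is the longest element of $W_J$ and $v$ runs over the elements with $J\subset N(v)$. If $s\in S$ has simple root $\alpha$, then
$$m_vT_s=\begin{cases}
m_{vs}&\text{if }vs>v,\\
-m_v&\text{if }vs<v\text{ and }-v\alpha\in J,\\
(q-1)m_v+q\,m_{vs}&\text{if }vs<v\text{ and }-v\alpha\notin J.
\end{cases}$$
So the trace of $T_{s_1}\cdots T_{s_n}$ on $M_J$ is a sum over the closed walks without pauses such that $J\subset\Delta_\gamma$. Each of them has $\asc(\gamma)$ descents, and so contributes $q^{\asc(\gamma)}(-1)^{f_J}(q-1)^{|F|-f_J}$. Summing \eqref{cellclass} over $\gamma$ gives
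$$[\Y_\us]=\sum_{J\subset\Delta}(-1)^{|J|}\tr(T_{s_1}\cdots T_{s_n},M_J)\Big|_{q=\LL}.$$
By Solomon's identity \cite{solomon}, $\sum_J(-1)^{|J|}\mathrm{Ind}_{W_J}^W\mathrm{sgn}$ is the trivial character of $W$. Tits' deformation theorem is compatible with parabolic induction \cite[\S\S8.1, 9.1]{gp}. Hence the alternating sum of the characters of the $M_J$ is the character $T_s\mapsto q$, and $[\Y_\us]=\LL^n$.

Finally, $Z_\us$ is the disjoint union of the $\Y_{\us'}$ over the $2^n$ subwords $\us'$ of $\us$.
\end{proof}

\subsection{Cutting and pasting}
\begin{lemma}\label{cut}
Let $X$ and $X'$ be finite disjoint unions of linear varieties. If $[X]=[X']$, then $X$ and $X'$ are piecewise isomorphic.
\end{lemma}
\begin{proof}
Let $Y,Y'\subset\A^d$ be complements of hyperplane arrangements, and let $H_1,\dots,H_t$ be the hyperplanes of the second arrangement. Then $Y\setminus Y'$ is the disjoint union of the sets $(Y\cap H_i)\setminus\bigcup_{j<i}H_j$. Each of these is empty or linear of dimension $d-1$. Taking $Y=\A^d$ shows inductively that the class of a linear variety of dimension $d$ is a monic polynomial of degree $d$ in $\LL$.

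It follows that $X$ and $X'$ have the same dimension $d$ and the same number of pieces of dimension $d$. Pair these pieces, and realize each pair $Y,Y'$ in the same $\A^d$. Remove the common open subset $Y\cap Y'$ from both members of each pair. What remains of $X$ and $X'$ are disjoint unions of linear varieties of smaller dimension, with equal classes. We conclude by induction on $d$.
\end{proof}

By Theorem \ref{thm:paving}, every nonempty $\Y^\gamma$ is linear. Proposition \ref{class} and Lemma \ref{cut} now give the following.

\begin{thm}\label{thm:piecewise}
For every word $\us$ of length $n$, the variety $\Y_\us$ is piecewise isomorphic to $\A^n$. In particular, $\Y_{w,\uu}$ is piecewise isomorphic to $\A^{\ell(w)}$ for every $w\in W$.
\end{thm}

\begin{cor}
There is a piecewise automorphism of $\B$ which carries $\Y_{w,\uu}$ onto the Schubert cell $C_w$ for all $w\in W$ at once. Each $\Y_{w,\uu}$ is rational.
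\end{cor}
\begin{proof}
Both families partition $\B$, and $\Y_{w,\uu}$ is irreducible by \cite[\S5.2]{kim}.
\end{proof}

\section{Cohomology of $\Y_{w,\uu}$}
Throughout this section we fix a word $\us$ of length $n$ and put $w=s_1\cdots s_n$. Let $V$ be the $\Q$-span of $\alpha_1,\dots,\alpha_n$, equipped with a positive definite $W$-invariant form $(\ ,\ )$. Let $V^w$ be the subspace fixed by $w$, and put
$$r=\dim V=|\supp(\us)|,\qquad m=\dim V^w .$$
The Galois group of $\kk_0$ acts on the cohomology of all our varieties, and the characters $\Q_l(-j)$ are pairwise distinct. Let $h^{i,j}$ be the multiplicity of $\Q_l(-j)$ as a composition factor of $H_c^i(\Y_\us)$. These factors make up the part of weight $2j$.

\subsection{The boundary complex}
For $K\subset\{1,\dots,n\}$, let $Z_K$ be the closed \emph{subscheme} of $\cO_\us$ defined by $B_n=\act{\uu}B_0$ and by $B_{i-1}=B_i$ for $i\in K$. Its underlying variety is $Z_{\us'}$, where $\us'$ is obtained by deleting the letters with indices in $K$.

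The scheme $Z_K$ contains $(B,\dots,B)$. It is locally cut out by $\dim\B$ equations in the smooth variety $\cO_{\us'}$ of dimension $\dim\B+n-|K|$. By Corollary \ref{paved}, it is therefore a local complete intersection of pure dimension $n-|K|$. In particular $Z_{K\cup\{i\}}$ is an effective Cartier divisor in $Z_K$ for $i\notin K$.

Let $H_t(Z_K)$ be the dual of $H^t(Z_K)$. The fundamental cycle of $Z_K$ gives a nonzero class $[Z_K]\in H_{2(n-|K|)}(Z_K)$. Let $D_i\in H^2(Z_\emptyset)$ be the class of the divisor $Z_{\{i\}}$; Tate twists are omitted in such notation. For $i\notin K$ we have
\begin{equation}\label{cap}
D_i\cap[Z_K]=[Z_{K\cup\{i\}}]\quad\text{in }H_*(Z_K).
\end{equation}

For each $j$, form the chain complex
$$\cC_{d,j}=\bigoplus_{|K|=d}H_{2j}(Z_K).$$
Its differential is the sum of the push-forwards $H_{2j}(Z_{K\cup\{i\}})\to H_{2j}(Z_K)$, with signs $(-1)^{|\{k\in K\mid k<i\}|}$.

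\begin{prop}\label{weight}
All composition factors of $H_c^*(\Y_\us)$ are of the form $\Q_l(-j)$. We have $h^{d+2j,j}=\dim H_d(\cC_{\bullet,j})$. Moreover $\sum_i(-1)^ih^{i,j}=0$ for $j\ne n$.
\end{prop}
\begin{proof}
By Corollary \ref{paved} and Proposition \ref{class}, the odd cohomology of $Z_K$ vanishes, and $H^{2j}(Z_K)$ has $\binom{n-|K|}{j}$ composition factors, all equal to $\Q_l(-j)$. The open subset $\Y_\us$ is the complement of $\bigcup_iZ_{\{i\}}$. So there is a Galois-equivariant spectral sequence
$$E_1^{d,t}=\bigoplus_{|K|=d}H^t(Z_K)\Longrightarrow H_c^{d+t}(\Y_\us).$$
Its row $t=2j$ is dual to $\cC_{\bullet,j}$. Different rows have no composition factor in common, so the sequence degenerates at $E_2$. Finally, $\sum_d(-1)^d\binom nd\binom{n-d}{j}=0$ for $j\ne n$.
\end{proof}

Let $\Lambda$ be the exterior algebra over $\Q$ on $\theta_1,\dots,\theta_n$, with its monomial basis $\theta_K$ and its contraction operators $\iota_i$. Define
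$$\partial:\Lambda\to\Lambda\otimes H^2(Z_\emptyset),\qquad\partial\eta=\sum_i\iota_i\eta\otimes D_i .$$
This map satisfies the graded Leibniz rule. Let $\cI\subset\Lambda\otimes H^2(Z_\emptyset)$ be the set of elements $\sum_K\theta_K\otimes\kappa_K$ such that each $\kappa_K$ restricts to zero on $Z_K$. It is a $\Lambda$-submodule. We call $\eta\in\Lambda$ \emph{closed} if $\partial\eta\in\cI$.

\begin{lemma}\label{closed}
The space of closed elements of $\Lambda^d$ has dimension at most $h^{2n-d,n-d}$.
\end{lemma}
\begin{proof}
Send $\eta=\sum_K\eta_K\theta_K$ to $(\eta_K[Z_K])_K\in\cC_{d,n-d}$. This extends to an injective map on $\Lambda^d\otimes\Q_l$. By \eqref{cap}, the $K$-component of the boundary of this chain is the cap product of $[Z_K]$ with the coefficient of $\theta_K$ in $\partial\eta$. So closed elements give cycles. There are no boundaries, since $\cC_{d+1,n-d}=0$ for dimension reasons. Now apply Proposition \ref{weight}.
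\end{proof}

\subsection{Relations among the boundary divisors}
Normalize the equivariant line bundles $\mathcal L_\lambda$ on $\B$ so that, for a simple root $\alpha$, the bundle $\mathcal L_\alpha$ is the relative tangent bundle of the projection $\B\to G/P_\alpha$. Pulling back their Chern classes along $B_i$ gives linear maps $c_i:V\to H^2(Z_\emptyset)$ for $0\le i\le n$. We have $c_n=c_0$, because $B_n=\act{\uu}B_0$. We also have the following relation (compare \cite[\S9]{dl}):
\begin{equation}\label{demazure}
c_{i-1}(\lambda)-c_i(s_i\lambda)=\langle\lambda,\alpha_i^\vee\rangle D_i .
\end{equation}
Indeed, if $\lambda\perp\alpha_i$, then both terms on the left are the pull-back of the same class on $G/P_{\alpha_i}$. For $\lambda=\alpha_i$, the relation says that twice the diagonal in the fibre square of a $\PP^1$-bundle has the same class as the sum of the two relative tangent bundles.

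Put $w_i=s_1\cdots s_i$ and $\beta_i=w_{i-1}\alpha_i$. Let $b_i=2\beta_i/(\beta_i,\beta_i)$ be the corresponding coroot, viewed in $V$. The $b_i$ span $V$, since $\beta_i$ is congruent to $\alpha_i$ modulo the span of $\alpha_1,\dots,\alpha_{i-1}$. Define a lower triangular invertible $n\times n$ matrix $E$ by
$$E_{ij}=(b_i,b_j)\quad(j<i),\qquad E_{ii}=\tfrac12(b_i,b_i).$$
Then $E_{ij}+E_{ji}=(b_i,b_j)$ for all $i,j$.

\begin{lemma}\label{relations}
For $\mu\in V$ and $1\le i\le n$ we have
\begin{align}
c_0(\mu-w^{-1}\mu)&=\sum_j(\mu,b_j)D_j&&\text{on }Z_\emptyset,\label{rel1}\\
c_0(b_i)&=\sum_jE_{ij}D_j&&\text{on }Z_{\{i\}}.\label{rel2}
\end{align}
\end{lemma}
\begin{proof}
Apply \eqref{demazure} at the step $j$ to $\lambda=w_{j-1}^{-1}\mu$, and sum over $j\le t$. This gives
$$c_0(\mu)-c_t(w_t^{-1}\mu)=\sum_{j\le t}(\mu,b_j)D_j .$$
The case $t=n$ is \eqref{rel1}. On $Z_{\{i\}}$ we have $c_{i-1}=c_i$, so \eqref{demazure} gives $c_{i-1}(\alpha_i)=D_i$ there. Since $w_{i-1}^{-1}b_i=E_{ii}\alpha_i$, the case $t=i-1$, $\mu=b_i$ is \eqref{rel2}.
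\end{proof}

Choose a basis $\mu_1,\dots,\mu_m$ of $V^w$, and let $\mu_1^*,\dots,\mu_m^*\in V^w$ be the dual basis. Put
$$\varphi_a=\sum_i(\mu_a,b_i)\theta_i\in\Lambda^1 .$$
The $\varphi_a$ are linearly independent, and $\partial\varphi_a=0$ by \eqref{rel1}.

\subsection{A skew form}
Write uniquely $b_i=b_i^0+(1-w^{-1})\nu_i$ with $b_i^0\in V^w$ and $\nu_i\in(V^w)^\perp$. Define
$$\Omega_{ij}=E_{ij}-(\nu_i+\tfrac12b_i^0,\,b_j).$$
Since $w$ is an isometry,
$$(\nu_i,b_j)+(\nu_j,b_i)=\bigl((1-w^{-1})\nu_i,(1-w^{-1})\nu_j\bigr)=(b_i,b_j)-(b_i^0,b_j^0).$$
Hence $\Omega_{ij}+\Omega_{ji}=0$. Put $\Omega=\sum_{i<j}\Omega_{ij}\theta_i\theta_j\in\Lambda^2$ and $\varphi=\varphi_1\cdots\varphi_m$, with $\varphi=1$ if $m=0$.

\begin{lemma}\label{omega:closed}
The element $\varphi\,\Omega^k$ is closed for every $k\ge0$.
\end{lemma}
\begin{proof}
By \eqref{rel1} we have $\sum_j(\nu_i+\frac12b_i^0,b_j)D_j=c_0(b_i-b_i^0)$. Together with \eqref{rel2}, this shows that $\sum_j\Omega_{ij}D_j=c_0(b_i^0)$ on $Z_{\{i\}}$. Now $b_i^0=\sum_a(\mu_a,b_i)\mu_a^*$. Therefore, modulo $\cI$,
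$$\partial\Omega=-\sum_i\theta_i\otimes\sum_j\Omega_{ij}D_j\equiv-\sum_i\theta_i\otimes c_0(b_i^0)=-\sum_a\varphi_a\otimes c_0(\mu_a^*).$$
As $\partial\varphi=0$ and $\varphi\varphi_a=0$, the Leibniz rule gives $\partial(\varphi\,\Omega^k)=\pm k\,\varphi\,\Omega^{k-1}\partial\Omega\in\cI$.
\end{proof}

\begin{lemma}\label{omega:rank}
The integer $n-r-m$ is even and nonnegative, and $\varphi\,\Omega^k\ne0$ for $0\le 2k\le n-r-m$.
\end{lemma}
\begin{proof}
View the elements of $\Lambda$ as alternating forms on $\Q^n$. Let $R=\{t\in\Q^n\mid\sum_it_ib_i=0\}$, which has dimension $n-r$. The linear forms $\varphi_a$ are independent and vanish on $R$. So it suffices to show that the radical of $\Omega|_R$ has dimension $m$.

For $t,t'\in R$ we have $\Omega(t,t')=\sum_{i,j}t_iE_{ij}t'_j$. Hence $t\in R$ lies in the radical if and only if there is $\mu\in V$ with
\begin{equation}\label{radical}
\sum_it_iE_{ij}=(\mu,b_j)\quad\text{for all }j.
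\end{equation}
For any $\mu\in V$, this system has a unique solution $t(\mu)\in\Q^n$, and $\mu\mapsto t(\mu)$ is linear and injective.

Let $t=t(\mu)$, and put $\mu^{(j)}=\mu-\sum_{i>j}t_ib_i$. Then \eqref{radical} says that $\frac12(b_j,b_j)t_j=(\mu^{(j)},b_j)$. Equivalently $\mu^{(j-1)}=\sigma_j\mu^{(j)}$, where $\sigma_j$ is the reflection in $\beta_j$. Since $w=\sigma_n\cdots\sigma_1$, we get $\mu^{(0)}=w^{-1}\mu$, that is,
$$\sum_it_ib_i=\mu-w^{-1}\mu .$$
So $t(\mu)\in R$ if and only if $\mu\in V^w$, and the radical is isomorphic to $V^w$.
\end{proof}

\subsection{Weights and Betti numbers}
\begin{thm}\label{thm:coh}
Let $\us$ be any word, with $n$, $r$ and $m$ as above.
\begin{enumerate}[(a)]
\item We have $h^{i,j}=0$ unless $i\ge n$ and $r\le j\le n$.
\item We have $h^{2n-d,n-d}\ge\binom md$ for $0\le d\le m$, and $h^{2n-d,n-d}\ge1$ for $d=m,m+2,\dots,n-r$. In particular $h^{n+r,r}\ge1$, so the lowest weight in $H_c^*(\Y_\us)$ is exactly $2r$.
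\item The total Betti number satisfies
$$\dim H_c^*(\Y_\us)\ \ge\ 2^{m+1}-1+(n-r-m)\ \ge\ n-r+1 .$$
\end{enumerate}
\end{thm}
\begin{proof}
For (a), it suffices to consider a nonempty stratum $\Y^\gamma\simeq A_\gamma^\circ\times\A^{d(\gamma)}$. The factor $A_\gamma^\circ$ is the complement of a hyperplane arrangement. So the composition factors of $H_c^*(\Y^\gamma)$ are $\Q_l(-j)$ with $d(\gamma)\le j\le\dim\Y^\gamma\le n$, and $d(\gamma)\ge r$ by Lemma \ref{walk:rank}. As $A_\gamma^\circ$ is smooth and affine, $H_c^i(\Y^\gamma)$ vanishes for
$$i<\dim A^\circ_\gamma+2d(\gamma)=|F|+2\asc(\gamma)+|\Delta_\gamma|=n+|\Delta_\gamma| .$$

For (b), apply Lemma \ref{closed} to the products of distinct $\varphi_a$, and to the elements $\varphi\,\Omega^k$ of Lemmas \ref{omega:closed} and \ref{omega:rank}.

Part (b) provides one class of weight $2n$, and $2^m-1+\frac12(n-r-m)$ independent classes of smaller weight. In each smaller weight these classes lie in a single degree, while the Euler characteristic is zero by Proposition \ref{weight}. So there are at least as many classes again in degrees of the opposite parity. This proves the first inequality in (c). The second holds because $2^{m+1}\ge m+2$.
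\end{proof}

\begin{rmk}
The construction of these classes rests on the identity $c_n=c_0$. For a Deligne--Lusztig variety it is replaced by $c_n=qc_0$ in the split case, and neither $\partial\varphi_a=0$ nor the skew-symmetry of $\Omega$ survives. The classes in Theorem \ref{thm:coh} are thus special to the limit ``$q=1$'' considered in \cite{kim}.
\end{rmk}

\section{Which $\Y_{w,\uu}$ are affine spaces}
\begin{thm}\label{thm:class}
For $w\in W$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Y_{w,\uu}$ is isomorphic to $\A^{\ell(w)}$.
\item $\Y_{w,\uu}\times\A^N$ is isomorphic to an affine space for some $N\ge0$.
\item $H_c^*(\Y_{w,\uu})$ is one-dimensional.
\item $w$ is a product of distinct simple reflections.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c). If (c) holds, then Theorem \ref{thm:coh}(c) for a reduced word of $w$ gives $\ell(w)=|\supp(w)|$, which is (d).

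Assume (d). Let $\us$ be a reduced word for $w$, put $I=\supp(w)$, and let $w_I$ be the longest element of $W_I$. Let $\gamma$ be an admissible walk without pauses. Since the letters of $\us$ are distinct and $\gamma$ is closed, all its steps are folds. So $\gamma$ is constant, with value $v=v'w_I$, where $v'$ has minimal length in $vW_I$.

Suppose $v'\ne1$, and choose a simple root $\alpha\in N(v')\subset N(v)$. By admissibility $\alpha=-v\alpha_j$ for some $j$. Then $v'^{-1}\alpha=-w_I\alpha_j$ is positive, which is a contradiction. Hence $v=w_I$.

For this walk, $\Delta_\gamma$ is the set of simple roots of $I$, and each of them is the wall of exactly one fold. So $A_\gamma^\circ$ is a point. Theorem \ref{thm:paving} now gives $\Y_{w,\uu}\simeq\Y^\gamma\simeq\A^{|I|}$.
\end{proof}

\begin{cor}\label{elliptic}
Let $w$ be elliptic. If $w$ is a Coxeter element, that is, a product of all the simple reflections taken once each, then $\Y_{w,\uu}\simeq\A^{\ell(w)}$. Otherwise $H_c^{2\ell(w)-2}(\Y_{w,\uu})\ne0$.
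\end{cor}
\begin{proof}
An elliptic element has full support and $m=0$. Apply Theorem \ref{thm:class}, and Theorem \ref{thm:coh}(b) with $d=2$.
\end{proof}

\begin{rmk}
In \S5.1 of the arXiv version of \cite{kim} it is asserted that $\Y_{w,\uu}$ is an affine space whenever $w$ is elliptic and of minimal length in its conjugacy class. The argument uses the transitivity of the centralizer of $\uu$, quoted from \cite{lusztig}. However, that result concerns the unipotent class attached to $w$, which is regular only for the Coxeter class. By Corollary \ref{elliptic}, the assertion holds for Coxeter elements and fails for every other elliptic class.
\end{rmk}

\section{Example: rank two}
Write $S=\{s,t\}$ and $X=\A^1\setminus\{0,1\}$.

\begin{example}[Type A$_2$]
Take $w=w_0=sts$. There are three admissible walks without pauses:
$$(w_0,w_0,w_0,w_0),\qquad(st,w_0,w_0,st),\qquad(ts,t,t,ts).$$
The corresponding strata are $X\times\A^2$, $\A^2$ and $\A^2$, and they visibly reassemble to $\A^3$.

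Here $(n,r,m)=(3,2,1)$, so Theorem \ref{thm:coh} gives $H_c^5\ne0$ and total Betti number at least $3$. By \cite[\S5.1]{kim}, $\Y_{w_0,\uu}$ is an $\A^1$-bundle over the complement in $\PP^1\times\PP^1$ of two smooth curves of bidegree $(1,1)$ which meet in a single point. Its Betti numbers are therefore $1,1,1$, and the bound is attained.
\end{example}

\begin{example}[Type B$_2$]
Take $w=w_0=stst$, which is elliptic and is the only element of its conjugacy class. The constant walk at $w_0$ gives the stratum $X^2\times\A^2$. There are four other admissible walks without pauses. Two of them move between $w_0$ and $tst$, and two between $w_0$ and $sts$. Each gives a stratum $(\A^1\setminus\{0\})\times\A^2$. Thus
$$[\Y_{w_0,\uu}]=(\LL-2)^2\LL^2+4(\LL-1)\LL^2=\LL^4 .$$
Here $(n,r,m)=(4,2,0)$. So $\Y_{w_0,\uu}$ is an open subset of $\B$ which is piecewise isomorphic to $\A^4$, although $H_c^6(\Y_{w_0,\uu})$ contains a class of weight $4$.
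\end{example}

\end{document}
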